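\documentclass[12pt]{article}
\usepackage{amsmath}

\title{\large\bf A COORDINATE-SPACE FORMULA FOR $f_\pi$,\\
EXACT AT ORDER $g^2$ IN ANY COVARIANT GAUGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the pole-defined pion decay constant as a single integral over the
ratio of the scalar and vector parts of the quark propagator in coordinate
space. The formula is invariant under Landau-Khalatnikov-Fradkin
transformations. In the expansion about a constant quark mass it reproduces
the complete order $g^2$ term of $f_\pi^2$, vertex correction included, for an
arbitrary gluon propagator. We show that neither the Pagels-Stokar formula nor
the corrected formula of Barducci et al.\ does so. Ours is the only
derivative-free formula with these properties. No formula based on the quark
propagator alone can be exact at the next order for all distributions of the
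gauge field. At strong coupling the formula remains an approximation.
\end{abstract}

\section{Introduction}

The decay constant $f_\pi$ sets the scale of the interactions of the
Nambu-Goldstone bosons of chiral symmetry, both in QCD and in models of
dynamical electroweak breaking. Its exact expression contains all four
Bethe-Salpeter amplitudes of the pion \cite{mrt}, which are found numerically
even in the ladder approximation \cite{ladder,kugo}. One therefore often
settles for a formula containing only the quark propagator. The standard one
is that of Pagels and Stokar (PS) \cite{ps}, which builds on ref.~\cite{jj}
and is still in use \cite{use}. It is the case $\nu=1/2$, with no further
terms, of
\begin{equation}
f_\nu^2=\frac{N}{4\pi^2}\int_0^\infty du\;u\,
\frac{\Sigma^2-\nu\,u\,\Sigma\Sigma'+O(\Sigma'^2)}{(u+\Sigma^2)^2}
\label{fnu}
\end{equation}
where $u=k^2$, $\Sigma(u)$ is the quark self-energy and $N$ is the dimension
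of the colour representation.

Barducci, Casalbuoni, Modugno, Pettini and Gatto \cite{bcmpg} defined $f_\pi$
through the residue of the meson propagator. With a variational Ansatz they
found an additional term, which they estimated at 30--40\%. Their result is
Eq.~(\ref{fnu}) with $\nu=1$ and a definite term quadratic in $\Sigma'$. The
value $\nu=1$ has also been reached by other arguments \cite{bl,benes}. We
shall see that, for every $\nu$, Eq.~(\ref{fnu}) is in error already at first
order in $g^2$, where $g$ is the gauge coupling.

This error can be removed without any input beyond the propagator. We write
the latter in Euclidean coordinate space as
\begin{equation}
S(x)=b(x)+\hat n\,a(x),\qquad \rho(x)=\frac{b(x)}{a(x)}
\end{equation}
where $\hat n=\gamma_\mu n_\mu$, $n_\mu=x_\mu/|x|$, and $x$ stands for $|x|$
in scalar functions. In terms of modified Bessel functions we define
\begin{equation}
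r(z)=\frac{K_1(z)}{K_2(z)},\qquad
\kappa(z)=\frac{zr'}{r}=3-z\Big(\frac1r-r\Big),
\end{equation}
\begin{equation}
w(z)=(1+\kappa)^2K_1^2(z)+(1-\kappa)^2K_2^2(z).
\label{w}
\end{equation}
A free quark of mass $m$ has $\rho=r(mx)$. For a general propagator we define
$z(x)$ by $r(z(x))=\rho(x)$, so that $z(x)/x$ is a running mass. Our formula
for $f_\pi^2$ is
\begin{equation}
\boxed{\;f_*^2=\frac{N}{2\pi^2}\int_0^\infty\frac{dx}{x^3}\,
\Phi\big(z(x)\big),\qquad
\Phi(z)=\frac12\int_0^z dt\;t^3\,\kappa(t)\,w(t)\;}
\label{main}
\end{equation}
We shall establish the following properties.

$(i)$ It is unchanged by field renormalization and by
Landau-Khalatnikov-Fradkin (LKF) transformations \cite{lkf}. It thus takes the
same value in all linear covariant gauges, local or nonlocal. This holds to all
orders in an abelian theory and at order $g^2$ in a non-abelian one.

$(ii)$ In the expansion about a constant mass, $f_*^2$ and $f_\pi^2$ have the
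same term of order $g^2$, whatever the shape and the gauge of the regularized
gluon propagator. In a weakly coupled theory where the cutoff can be removed,
$f_\pi^2=f_*^2\,[1+O(g^4)]$, with the renormalization group logarithms
included.

$(iii)$ It is the only convergent integral of a function of $x$, $a(x)$ and
$b(x)$, free of dimensional constants, with properties $(i)$ and $(ii)$.

$(iv)$ The order in $(ii)$ cannot be raised by any formula that uses only $S$
and is to hold for all distributions of a non-abelian gauge field.

The invariance of $\rho$ follows at once from the LKF law. The new point is
that $\rho$ determines the vertex correction to $f_\pi$ as well as the
self-energy correction, with the explicit weight (\ref{w}). To our knowledge no
earlier formula has property $(ii)$. For light quarks in QCD, where the coupling
is strong, Eq.~(\ref{main}) is finite and positive, but we have no bound on its
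error.

\section{The effective action}

We consider two flavours of bare mass $m_0$, with a chirally invariant
four-fermion coupling $G$ in addition to the gauge interaction. This is the
gauged Nambu-Jona-Lasinio model, in which chiral symmetry can be broken at
weak gauge coupling \cite{gnjl}. The action for the composite fields is
\begin{equation}
\Gamma(\sigma,\vec\pi)=\frac1{2G}\int d^4x\,[(\sigma-m_0)^2+\vec\pi^{\,2}]
-\ln\Big\langle{\rm Det}\,(\hat D+\sigma+i\gamma_5\vec\tau\cdot\vec\pi)
\Big\rangle_{\rm gauge}
\end{equation}
where $D_\mu=\partial_\mu+iA_\mu$ and $g$ is absorbed in $A_\mu$. We take the
composite fields at the stationary point $\sigma=m$, $\vec\pi=0$, and make no
ladder approximation in the average over $A_\mu$. Below, averages include the
determinant, and tr runs over spin and colour.

Let $S_A=(\hat D+m)^{-1}$, so that $S=\langle S_A\rangle$, and let
\begin{equation}
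R=S_AS_A^\dagger=S_A^\dagger S_A=(m^2-\hat D^2)^{-1}.
\end{equation}
The part of $S_A$ that commutes with $\gamma_5$ is $mR$. The gap equation is
$(m-m_0)/G=2m\langle{\rm tr}\,R(0,0)\rangle=-2\langle\bar\psi\psi\rangle$. With
its help the inverse pion propagator becomes
\begin{equation}
\frac1G-2\int d^4x\,e^{iqx}
\big\langle{\rm tr}\,S_A(x,0)S_A(x,0)^\dagger\big\rangle
=\frac{m_0}{mG}+\frac{f_\pi^2}{m^2}\,q^2+\dots
\end{equation}
where
\begin{equation}
f_\pi^2=\frac{m^2}{4}\int d^4x\;x^2\,
\big\langle{\rm tr}\,S_A(x,0)S_A(x,0)^\dagger\big\rangle .
\label{pole}
\end{equation}
This is the pole definition used in ref.~\cite{bcmpg}. To first order in $m_0$
the pole lies at $m_\pi^2=-2m_0\langle\bar\psi\psi\rangle/f_\pi^2$, which is the
Adler-Dashen relation. For $m\to0$ Eq.~(\ref{pole}) gives the decay constant of
QCD itself, since the pion pole then dominates the pseudoscalar correlator.

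Using $[x_\mu,S_A]=S_A\gamma_\mu S_A$ and the cyclicity of the trace per unit
volume, we obtain the conductivity form discussed by Stern \cite{stern},
\begin{equation}
f_\pi^2=\frac{m^2}4\big\langle{\rm tr}\,(\gamma_\mu R\gamma_\mu R)(0,0)
\big\rangle
=4m^2\big\langle{\rm tr}_{\rm colour}\,(R_s^2-R_p^2)(0,0)\big\rangle .
\label{kubo}
\end{equation}
Here $R_s$ and $R_p$ are the coefficients of $1$ and $\gamma_5$ in $R$. The
tensor part drops out because $\gamma_\mu\sigma_{\nu\lambda}\gamma_\mu=0$.

Every term of second or higher order in $A_\mu$ has at least six quark
propagators in the loop. It converges absolutely, so the use of cyclicity is
legitimate. We apply Eq.~(\ref{kubo}) only to such terms. The term without
gluons diverges logarithmically and is treated in Section 5.

\section{The gluon correction}

We now put $m=1$. The free propagator $S_0$ has
\begin{equation}
b_0=\frac{K_1(x)}{4\pi^2x},\quad a_0=\frac{K_2(x)}{4\pi^2x},\qquad
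b_0'=-a_0,\quad a_0'+\frac{3a_0}x=-b_0 .
\label{free}
\end{equation}
The functions $K_n$, $r$, $\kappa$, $w$ and $v\equiv1/r$ have argument $x$
unless stated otherwise. In any covariant gauge
\begin{equation}
\langle A_\mu(x)A_\nu(0)\rangle=\Delta_{\mu\nu}(x)
=\Delta_L(x)\,n_\mu n_\nu+\Delta_T(x)\,(\delta_{\mu\nu}-n_\mu n_\nu)
\end{equation}
times the unit colour matrix. We assume only that $\Delta_{\mu\nu}$ is smooth,
as it is after ultraviolet regularization, and that it and its derivatives
grow at most like a power.

A prefix $\delta$ denotes the term linear in $\Delta$. The terms left out have
three or more gluon legs on the quark line and are $O(g^4)$. Positivity of
$\Delta$ is immaterial at linear order, since a rapidly decreasing $\Delta$ is
a difference of two positive ones. Momentum-space steps are made for rapidly
decreasing $\Delta$. The results extend to power growth because $S_0$ falls
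exponentially.

The correction to the quark propagator is the convolution
$\delta S=-S_0*\delta\Sigma*S_0$, with
\begin{equation}
\delta\Sigma(x)=\Delta_{\mu\nu}\gamma_\mu S_0\gamma_\nu
=(\Delta_L+3\Delta_T)\,b_0+(\Delta_L-3\Delta_T)\,a_0\,\hat n .
\label{self}
\end{equation}
We write
\begin{equation}
\delta b=\beta\,b_0,\quad\delta a=\alpha\,a_0,\qquad
s=\frac{\alpha+\beta}2,\quad\eta=\beta-\alpha=\delta\ln\rho .
\end{equation}
A pure gauge $\Delta_{\mu\nu}=\partial_\mu\partial_\nu\lambda$ gives
$\alpha=\beta=\lambda(0)-\lambda(x)$, so that $\eta=0$. In an abelian theory
this exponentiates to the exact LKF law
$S\to e^{\lambda(0)-\lambda(x)}S$ \cite{lkf}. Since Eq.~(\ref{main}) contains
only $\rho$, property $(i)$ follows.

We shall need the behaviour at the end points. The constant
$\Delta_{\mu\nu}(0)$ is a pure gauge with $\lambda\propto x^2$. The rest of
$\Delta$ vanishes like $x^2$, so its contribution to $\delta S$ falls like
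$k^{-5}$ in momentum space. That contribution is therefore bounded in $x$,
with a gradient that is at most logarithmic. Hence $\alpha,\beta=O(x^2)$ and
$\alpha',\beta'=O(x)$ as $x\to0$. At infinity they grow at most like a power.

The relation between $\Delta$ and $\delta S$ can be inverted locally. From
Eq.~(\ref{free}), for $x>0$,
\begin{equation}
(\hat\partial+1)\,\delta S=b_0\eta+a_0\alpha'+\hat n\,(b_0\beta'-a_0\eta).
\end{equation}
We apply $\hat\partial+1$ again and use
$(\hat\partial+1)^2\delta S=-\delta\Sigma$. The result is
\begin{equation}
\begin{aligned}
-(\Delta_L+3\Delta_T)&=\beta''+\frac3x\,\beta'-2v\eta'+2\eta,\\
-(\Delta_L-3\Delta_T)&=\alpha''-\frac3x\,\alpha'+2r\eta'-2\eta,
\end{aligned}
\end{equation}
or equivalently
\begin{equation}
\begin{aligned}
\Delta_L&=-s''+\Big(v-r-\frac3{2x}\Big)\eta',\\
3\Delta_T&=-\frac3x\,s'-\frac12\,\eta''+(v+r)\,\eta'-2\eta .
\end{aligned}
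\label{inv}
\end{equation}

We turn to $f_\pi^2$, and put $H_k=k^2+1$. The term of $R$ linear in $A_\mu$
has kernel $-(\hat p\hat A+\hat A\hat k)/(H_pH_k)$. It has no $\gamma_5$ part,
and its scalar part is $-(p+k)\cdot A/(H_pH_k)$. The average of the quadratic
term of $R_s$ is $\delta b$. Eq.~(\ref{kubo}) therefore gives
\begin{equation}
\delta f_\pi^2=8N\!\int\! d^4x\,b_0\,\delta b
+4N\!\int\!\frac{d^4p\,d^4k}{(2\pi)^8}\,
\tilde\Delta_{\mu\nu}(p-k)\,\frac{(p+k)_\mu(p+k)_\nu}{H_p^2H_k^2}.
\end{equation}
The Fourier transform of $H^{-2}$ is $h=K_0/8\pi^2$, so the second term equals
\[
8N\int d^4x\,\Delta_{\mu\nu}\,
(\partial_\mu h\,\partial_\nu h-h\,\partial_\mu\partial_\nu h).
\]
After the angular integration we have
\begin{equation}
\delta f_\pi^2=\frac N{4\pi^2}\int_0^\infty dx\,
\big[\,4xK_1^2\,\beta+Q\,\Delta_L+3P\,\Delta_T\big]
\label{master}
\end{equation}
where
\begin{equation}
P=x^2K_0K_1,\qquad Q=x^3(K_1^2-K_0^2)-P .
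\end{equation}

\section{The improved expression for $f_\pi$}

We now eliminate the gluon propagator from Eq.~(\ref{master}). Let
$I=2x^2(K_0K_2-K_1^2)$. The recurrences $K_0'=-K_1$, $(xK_1)'=-xK_0$ and
$K_2=K_0+2K_1/x$ give
\begin{equation}
\begin{aligned}
I'&=-4xK_1^2, &\qquad (x^2K_1^2)'&=-2P,\\
Q'&=\frac{3P}x-I, & \frac{3Q}x-P'&=2x^2K_1^2-I .
\end{aligned}
\label{ids}
\end{equation}
We insert Eq.~(\ref{inv}) into the integrand of Eq.~(\ref{master}), with
$\beta=s+\eta/2$. The terms containing $s$ form a total derivative, as gauge
invariance requires:
\begin{equation}
4xK_1^2\,s-Qs''-\frac{3P}x\,s'=-(Is+Qs')'.
\end{equation}
With $X=(v-r)Q+(v+r)P$, the terms containing $\eta$ are
\begin{multline}
(2xK_1^2-2P)\,\eta+\Big(X-\frac{3Q}{2x}\Big)\eta'-\frac P2\,\eta''\\
=(4xK_1^2-4P-X')\,\eta
+\Big[\Big(X+\frac I2-x^2K_1^2\Big)\eta-\frac P2\,\eta'\Big]'.
\end{multline}

It remains to evaluate the coefficient of $\eta$. Since $K_0/K_1=v-2/x$, we
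have $P=xK_1^2(xv-2)$ and
\begin{equation}
X=x^3K_1^2\Big[2v-\frac1v-v^3+\frac{4v^2-2}x-\frac{4v}{x^2}\Big].
\end{equation}
Differentiating with $v'=v^2-1-3v/x$ and
$(x^3K_1^2)'=(5/x-2v)\,x^3K_1^2$, we find
\begin{equation}
X'=xK_1^2\Big[-x^2(1+v^2)\Big(v-\frac1v\Big)^2
+x\Big(4v^3-\frac8v\Big)-4-4v^2\Big].
\end{equation}
In terms of $y=x(v-1/v)=3-\kappa$ the coefficient becomes a sum of two squares:
\begin{align}
4xK_1^2-4P-X'&=xK_1^2\big[16+4v^2-(8+4v^2)\,y+(1+v^2)\,y^2\big]\nonumber\\
&=xK_1^2\big[(4-y)^2+v^2(y-2)^2\big]=x\,w .
\end{align}
We have thus obtained the identity
\begin{gather}
4xK_1^2\beta+Q\Delta_L+3P\Delta_T=x\,w\,\eta+B',\label{local}\\
B=-Is-Qs'+\Big(X+\frac I2-x^2K_1^2\Big)\eta-\frac P2\,\eta' .\nonumber
\end{gather}
As $x\to0$ one has $P,Q=O(x\ln x)$, $X\to2$ and $I=4K_0-2+o(1)$. At infinity
all the coefficients in $B$ fall exponentially. By the estimates of Section 3,
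$B$ vanishes at both ends, and
\begin{equation}
\delta f_\pi^2=\frac N{4\pi^2}\int_0^\infty dx\;x\,w(x)\;\delta\ln\rho(x)
\label{lin}
\end{equation}
for every $\Delta_{\mu\nu}$.

Let us compare this with Eq.~(\ref{main}). Bessel's equation gives
$(xK_2^2r')'=-3K_1K_2/x$, and $xK_2^2r'$ vanishes at infinity. Hence
$\kappa>0$ and $r$ increases from 0 to 1, so $z(x)$ is well defined for
$0<\rho<1$. For the free propagator $z=x$, and the first-order change is
$\delta z=x\eta/\kappa$. Therefore
\begin{equation}
\delta f_*^2=\frac N{2\pi^2}\int_0^\infty\frac{dx}{x^3}\,
\frac{x^3\kappa w}2\,\frac{x\eta}\kappa=\delta f_\pi^2 ,
\end{equation}
which is the first part of property $(ii)$.

To prove uniqueness, take any smooth $\alpha$ and $\beta$ of compact support in
$0<x<\infty$. Eq.~(\ref{inv}) supplies a smooth $\Delta_{\mu\nu}$ that produces
them. Any formula exact at order $g^2$ must therefore have the first variation
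(\ref{lin}). Now let the formula be $\int dx\,\phi(x,a,b)$. LKF invariance
allows $\phi$ to depend only on $x$ and $\rho$, and dimensional analysis gives
$\phi=x^{-3}\Psi(\rho)$. Eq.~(\ref{lin}) fixes $\Psi'$ for $0<\rho<1$, and
convergence at $x=0$ requires $\Psi(0)=0$. This is property $(iii)$.

The function $\Phi$ is positive, increasing and bounded, and
$\Phi\simeq z^2\simeq4\rho^2$ for small $z$. Thus $f_*^2$ increases with
$\rho$. It converges whenever $\int_0 dx\,\rho^2/x^3$ does, in particular for
the behaviour $\rho\sim x^3$, up to logarithms, produced by a quark condensate.
If a propagator leaves the range $0<\rho<1$, one may use $|\rho|$ and put
$\Phi=\Phi(\infty)$ for $|\rho|\ge1$. None of our results depends on this
convention.

We can now test Eq.~(\ref{fnu}). By Eq.~(\ref{self}), the wave function
renormalization is absent, as that formula assumes, when $\Delta_L=3\Delta_T$.
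This is the nonlocal gauge of refs.~\cite{kugo,gsc}, written in coordinate
space. The pure gauge $\lambda=\epsilon x^4/192$ satisfies this condition and
gives $\delta\Sigma(x)=\epsilon x^2b_0/8$, that is
\begin{equation}
\Sigma(u)=1+\frac\epsilon{(u+1)^3},\qquad\delta f_\pi^2=\delta f_*^2=0 .
\label{pure}
\end{equation}
On the other hand
\begin{equation}
\delta f_\nu^2=\frac{N\epsilon}{4\pi^2}\int_0^\infty du\,
\frac{2u(u-1)+3\nu u^2}{(u+1)^6}
=\frac{N\epsilon}{4\pi^2}\,\frac{3\nu-1}{30}.
\label{test}
\end{equation}
The PS formula thus changes under a gauge transformation, and that of
ref.~\cite{bcmpg} changes four times as much. The discrepancy persists if
$\Delta$ is smoothly cut off at a large distance, which preserves
$\Delta_L=3\Delta_T$. It also affects every variant of these formulas that
reduces to them when the wave function factor is one.

\section{The removal of the cutoff}

For a constant mass both $f_\pi^2$ and $f_*^2$ diverge logarithmically. They
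become finite when the running of the mass is included and the coupling runs
slowly enough \cite{ksy}. We now show that the finite values agree. A related
comparison of the PS formula with the renormalization group is made in
ref.~\cite{bdl}.

We first need the free integrals, cut off at $x=\varepsilon$. From
$x^3(K_1^2+K_2^2)=-(x^3K_1K_2+x^2K_1^2+I)'$, Eq.~(\ref{pole}) gives
\begin{equation}
\frac{2\pi^2}Nf_\pi^2=\frac14\int_\varepsilon^\infty dx\,x^3(K_1^2+K_2^2)
=K_0(\varepsilon)+\frac14+o(1).
\label{k1}
\end{equation}
For $f_*^2$ we apply Eq.~(\ref{local}) to a variation of the free mass. In this
case $\Delta=0$, $\beta=1-xK_0/K_1$, $\alpha=-xr$ and $\eta=\kappa$, and
$B\to1$ at the origin. By Eq.~(\ref{ids}) the left-hand side integrates to
$I(\varepsilon)-2+o(1)$. Hence
$\int_\varepsilon^\infty dx\,x\kappa w=I(\varepsilon)-1+o(1)$, and an
integration by parts gives
\begin{equation}
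\frac{2\pi^2}Nf_*^2=\frac{\Phi(\varepsilon)}{2\varepsilon^2}
+\frac14\int_\varepsilon^\infty dx\,x\kappa w
=K_0(\varepsilon)-\frac14+o(1).
\label{k2}
\end{equation}

Now restore the mass and work in Landau gauge. Let $m(x)$ be the
$\overline{\rm MS}$ mass at the scale $2e^{-\gamma_E}/x$, and let
\begin{equation}
\gamma_m=\frac{d\ln m(x)}{d\ln x}=\frac{3C_2g^2}{8\pi^2}+O(g^4)
\end{equation}
where $C_2$ is the quark Casimir. Define $M$ and $x_0$ by
$M=m(x_0)=2e^{-\gamma_E}/x_0$. We assume that $\gamma_m$ is small, that it is
constant or decreases towards short distances, and that
\begin{equation}
L=\int_0^{x_0}\frac{dx}x\,m^2(x)
\end{equation}
is finite. Note that $\int_0^{x_0}\gamma_m m^2\,dx/x=M^2/2$, so that
$L\ge M^2/2\gamma_m(x_0)$.

The integrands of Eqs.~(\ref{pole}) and (\ref{main}) are renormalization group
invariant. So is that of Eq.~(\ref{fnu}), with $k=2e^{-\gamma_E}/x$. In
perturbation theory each of the three quantities therefore has the form
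\begin{equation}
\frac N{2\pi^2}\int_0^\infty\frac{dx}x\,m^2(x)
\big[c_0(xm(x))+\gamma_m\,c_1(xm(x))+O(\gamma_m^2)\big].
\end{equation}
The functions $c_i$ vanish at infinity and approach their values at zero at
least like a power, up to logarithms, with $c_0(0)=1$. Define $c$ by
$\int_\varepsilon^\infty c_0\,dz/z=K_0(\varepsilon)+c+o(1)$. We separate the
terms $c_i(0)$ for $x<x_0$. The remainder comes from $x\sim x_0$, where $m(x)$
may be replaced by $M$ with relative error $O(\gamma_m)$. The result is
\begin{equation}
\frac N{2\pi^2}\Big[L+M^2\Big(c+\frac{c_1(0)}2\Big)+O(\gamma_mM^2)\Big].
\end{equation}

The values of $c$ follow from Eqs.~(\ref{k1}), (\ref{k2}) and (\ref{fnu}). Those
of $c_1(0)$ follow from two known results for massless quarks.

First, at the scale $2e^{-\gamma_E}/x$ the pseudoscalar correlator is its free
value times $1+C_2g^2/8\pi^2=1+\gamma_m/3$. This is Eq.~(26) of ref.~\cite{cm},
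where $C_2=4/3$.

Second, the Landau gauge propagator has no wave function renormalization at one
loop, and $\Sigma(k^2)$ is the $\overline{\rm MS}$ mass at the scale $k$ times
$1+C_2g^2/4\pi^2=1+2\gamma_m/3$ \cite{cr}. The Fourier transform of
$k^{-2}\ln k^2$ is $(4\pi^2x^2)^{-1}\ln(4e^{-2\gamma_E}/x^2)$. At short
distances we therefore have $z(x)=x\,m(x)(1+2\gamma_m/3)$. In Eq.~(\ref{fnu})
the derivative term gives a further factor $1+\nu\gamma_m/2$.

Collecting these values, we find
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & c & c_1(0) & c+c_1(0)/2\\ \hline
f_\pi^2 & 1/4 & 1/3 & 5/12\\
f_*^2 & -1/4 & 4/3 & 5/12\\
f_\nu^2 & -1/2 & 4/3+\nu/2 & 1/6+\nu/4
\end{array}
\end{equation}
Thus $f_\pi^2=f_*^2\,[1+O(\gamma_m^2)]$, which completes property $(ii)$. The
results of refs.~\cite{cm,cr} were not used in deriving Eq.~(\ref{main}), so the
agreement of the first two rows is also an independent check on it.

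At fixed coupling the table gives
$f_\pi^2=f_{PS}^2\,[1+\gamma_m/4+O(\gamma_m^2)]$. In this limit the value
$\nu=1$ of refs.~\cite{bcmpg,bl,benes} is the correct one. Eq.~(\ref{test})
requires $\nu=1/3$, however, so no choice of $\nu$ passes both tests.

\section{The next order}

Consider any functional of $S$ whose first variation at $S_0$ is an integral of
$\delta a$ and $\delta b$ against locally integrable weights. Suppose that it
reproduces the gluon-dependent terms of $f_\pi^2$ through fourth order in
$A_\mu$, for every Euclidean- and colour-invariant distribution of a
non-abelian field. By Section 4 its first variation is Eq.~(\ref{lin}). If a
field is switched on only with a small probability, the first variation alone
contributes at first order in that probability. Eq.~(\ref{lin}) would then have
to hold for the terms quartic in $A_\mu$ as well. We show that it does not.

Let $F_{\mu\nu}$ be the field strength and
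${\cal C}=\langle{\rm tr}_{\rm colour}F_{\mu\nu}F_{\mu\nu}\rangle/N$. The term of
dimension four in the fields in Eq.~(\ref{kubo}) is, for $m=1$,
\begin{equation}
4N{\cal C}\Big[-\frac1{192\pi^2}+\int\frac{d^4k}{(2\pi)^4}\frac1{H^4}\Big]
=\frac{N{\cal C}}{48\pi^2}.
\label{heat}
\end{equation}
The first contribution comes from the heat kernel of $-D^2$, whose diagonal
value is $(4\pi t)^{-2}(1-t^2F_{\mu\nu}F_{\mu\nu}/12+\dots)$ \cite{vas}. The
second comes from the spin term $F_{\mu\nu}F_{\mu\nu}/2H^3$ in $R_s$. We shall
realize the same $\cal C$ in two ways.

First take $\Delta_{\mu\nu}=-({\cal C}/72)(x^2\delta_{\mu\nu}-x_\mu x_\nu)$.
Eq.~(\ref{self}) leads to $\delta S=({\cal C}/6)(2-i\hat k)/H^3$. The Fourier
transforms of $H^{-3}$ and $H^{-4}$ are $x^2b_0/8$ and $x^3a_0/48$, so
\begin{equation}
\beta=\frac{\cal C}{24}\,x^2,\qquad
\eta=\eta_1\equiv\frac{\cal C}{24}\Big(\frac{x^2}2+xr\Big).
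\end{equation}
Since $\int_0^\infty x^3K_1^2\,dx=\int_0^\infty x^2P\,dx=2/3$,
Eq.~(\ref{master}) reproduces Eq.~(\ref{heat}). Eq.~(\ref{lin}) then gives
\begin{equation}
\frac N{4\pi^2}\int_0^\infty dx\,x\,w\,\eta_1=\frac{N{\cal C}}{48\pi^2}.
\label{eta1}
\end{equation}

Next take constant non-commuting potentials, randomly oriented in space and
in colour. Their fourth moments are
\begin{equation}
\langle A_\mu A_\nu A_\lambda A_\sigma\rangle
=t_1(\delta_{\mu\nu}\delta_{\lambda\sigma}
+\delta_{\mu\sigma}\delta_{\nu\lambda})
+t_2\,\delta_{\mu\lambda}\delta_{\nu\sigma},
\end{equation}
with ${\cal C}=24(t_1-t_2)>0$. The quartic term of $f_\pi^2$ is again
Eq.~(\ref{heat}). In the quartic term of $S$, the sum of the three pairings with
weight $t_1$ is what a commuting potential would give. It is proportional to
$x^4S_0$ and does not affect $\rho$. There remains the crossed diagram
\begin{multline}
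(t_2-t_1)\,S_0\gamma_\mu S_0\gamma_\nu S_0\gamma_\mu S_0\gamma_\nu S_0\\
=\frac{\cal C}6\;\frac{(H^2+5H-4)-i\hat k\,(2H^2+3H-4)}{H^5}.
\end{multline}
By Eq.~(\ref{pure}), the transform of $x^4S_0$ is $192\,(2-H-2i\hat k)/H^5$. Up
to a multiple of it, the crossed diagram equals
$({\cal C}/6)[(H+3)-i\hat k(2H+3)]/H^4$. It therefore changes $\ln\rho$ by
\begin{equation}
\eta_2=\frac{\cal C}{24}\Big[2xr-\frac{x^2}2+\frac{x^3}4\,(v-r)\Big].
\end{equation}
Subtracting $\eta_1$ and using $K_0<K_1$, we find
\begin{equation}
\eta_2-\eta_1=\frac{\cal C}{96}\,x^3\,r\,\Big(\frac{K_0^2}{K_1^2}-1\Big)<0
\end{equation}
for all $x>0$. Since $w>0$, comparison with Eq.~(\ref{eta1}) shows that
Eq.~(\ref{lin}), applied to $\eta_2$, falls strictly below the true value
(\ref{heat}). This proves property $(iv)$. The argument concerns formulas valid
for all distributions of the gauge field. It does not exclude higher-order
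corrections adapted to one particular theory.

In conclusion, the quark propagator determines the whole first gluon correction
to $f_\pi$, through Eq.~(\ref{main}), and in general it does not determine the
second. The accuracy of the formula for light quarks in QCD remains to be
assessed. This can be done with existing lattice or Schwinger-Dyson
propagators, since only their Fourier transform is needed.

\begin{thebibliography}{99}

\bibitem{mrt} P. Maris, C. D. Roberts and P. C. Tandy, Phys. Lett. {\bf B420}
(1998) 267.
\bibitem{ladder} K.-I. Aoki, M. Bando, T. Kugo, M. G. Mitchard and
H. Nakatani, Prog. Theor. Phys. {\bf 84} (1990) 683;
M. Pel\'aez, U. Reinosa, J. Serreau and N. Wschebor, arXiv:2212.10089.
\bibitem{kugo} T. Kugo and M. G. Mitchard, Phys. Lett. {\bf B282} (1992) 162;
{\bf B286} (1992) 355.
\bibitem{ps} H. Pagels and S. Stokar, Phys. Rev. {\bf D20} (1979) 2947.
\bibitem{jj} R. Jackiw and K. Johnson, Phys. Rev. {\bf D8} (1973) 2386.
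\bibitem{use} F. Gao, J. Papavassiliou and J. M. Pawlowski, arXiv:2102.13053;
G. Wieland and R. Alkofer, arXiv:2604.20235.
\bibitem{bcmpg} A. Barducci, R. Casalbuoni, M. Modugno, G. Pettini and
R. Gatto, arXiv:hep-ph/9703304.
\bibitem{bl} A. Blumhofer and M. Lindner, Nucl. Phys. {\bf B407} (1993) 173.
\bibitem{benes} P. Bene\v s, arXiv:1402.5055.
\bibitem{lkf} L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP {\bf 2}
(1956) 69; E. S. Fradkin, Sov. Phys. JETP {\bf 2} (1956) 361;
B. Zumino, J. Math. Phys. {\bf 1} (1960) 1.
\bibitem{gnjl} V. A. Miransky, M. Tanabashi and K. Yamawaki, Phys. Lett.
{\bf B221} (1989) 177; W. A. Bardeen, C. T. Hill and M. Lindner, Phys. Rev.
{\bf D41} (1990) 1647.
\bibitem{stern} J. Stern, arXiv:hep-ph/9801282.
\bibitem{gsc} H. Georgi, E. H. Simmons and A. G. Cohen, Phys. Lett. {\bf B236}
(1990) 183.
\bibitem{ksy} K.-I. Kondo, S. Shuto and K. Yamawaki, Mod. Phys. Lett. {\bf A6}
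(1991) 3385.
\bibitem{bdl} A. Blumhofer, R. Dawid and M. Lindner, arXiv:hep-ph/9503337.
\bibitem{cm} K. G. Chetyrkin and A. Maier, arXiv:1010.1145.
\bibitem{cr} K. G. Chetyrkin and A. R\'etey, Nucl. Phys. {\bf B583} (2000) 3.
\bibitem{vas} D. V. Vassilevich, Phys. Rept. {\bf 388} (2003) 279.

\end{thebibliography}
\end{document}
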